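\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[A short proof of a bilinear estimate]{Hani's bilinear oscillatory integral estimate by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Hani's $L^2$ estimate for the product of two transverse oscillatory integral operators with parameters $\lambda$ and $\mu$. Transversality supplies coordinates on space-time in which the relevant kernel is the Fourier transform of a test function. Neither the coordinates nor the test function depend on $\lambda$ or $\mu$, so the two-parameter phase estimates of earlier arguments are not needed. We also recall how the bilinear Strichartz estimate on closed manifolds follows.
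\end{abstract}

\maketitle

\section{Introduction}

For $z=(t,x)\in\R\times\R^d$ and $\lambda,\mu>0$, let
\begin{equation}\label{operators}
T_\lambda f(z)=\int_{\R^d}e^{i\lambda\phi(z,\xi)}a(z,\xi)f(\xi)\,d\xi,\qquad
\tilde T_\mu g(z)=\int_{\R^d}e^{i\mu\psi(z,\eta)}b(z,\eta)g(\eta)\,d\eta .
\end{equation}
Here $a,b\in C_0^\infty(\R^{d+1}\times\R^d)$, and each phase is real and smooth near the support of its amplitude. Let $A(z,\xi)$ and $B(z,\eta)$ be the $(d+1)\times d$ matrices with columns $\nabla_z\partial_{\xi_j}\phi$ and $\nabla_z\partial_{\eta_j}\psi$. The phases are \emph{non-degenerate} if these matrices have rank $d$ on $\supp a$ and $\supp b$ respectively. By compactness, this means that for some $\sigma>0$ we have there
\begin{equation}\label{nondegeneracy}
|Av|\geq\sigma|v|,\qquad |Bv|\geq\sigma|v|\qquad(v\in\R^d).
\end{equation}

The linear theory of such operators goes back to H\"ormander \cite{Ho73}. In the constant coefficient case, it is classical that the $L^2$ norm of a product can be estimated from transversality alone, by Plancherel's theorem. Bourgain's refinement of the Strichartz inequality \cite{B} is the basic example with two different frequencies. For the Riemannian distance phase, a transverse estimate with two parameters was obtained by Burq, G\'erard and Tzvetkov \cite[Section 2]{BGTnote}; see \cite{GHT} and \cite{GZZ} for later work on products of quasimodes and spectral clusters. The result for general phases is due to Hani \cite[Theorem 1.1]{H}, and our purpose is to simplify its proof.

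\begin{theorem}[Hani]\label{main}
Assume that $\phi$ and $\psi$ satisfy \eqref{nondegeneracy} and the transversality condition \eqref{transversality} below. Then for $0<\mu\leq\lambda$,
\begin{equation}\label{bilinear}
\|T_\lambda f\,\tilde T_\mu g\|_{L^2(\R^{d+1})}\lesssim\lambda^{-d/2}\mu^{-1/2}\|f\|_{L^2(\R^d)}\|g\|_{L^2(\R^d)} .
\end{equation}
The constant depends only on $d$, $\delta$, $\sigma$, the diameters of the supports of $a$ and $b$, and bounds for a fixed number of derivatives of $\phi,\psi,a,b$.
\end{theorem}

The dependence on $\sigma$ and on the supports is tacit in \cite{H}. The phases and amplitudes may vary with $\lambda$ and $\mu$, provided that the listed quantities stay under control.

To state the remaining hypothesis, let $\nu_1(z,\xi)$ and $\nu_2(z,\eta)$ be unit vectors orthogonal to the ranges of $A$ and $B$. They are the normals to the hypersurfaces $\xi\mapsto\nabla_z\phi(z,\xi)$ and $\eta\mapsto\nabla_z\psi(z,\eta)$. We require that for some $\delta\in(0,1]$,
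\begin{equation}\label{transversality}
|\langle\nu_1(z,\xi),\nu_2(z,\eta)\rangle|\leq1-\delta
\quad\text{whenever }(z,\xi)\in\supp a,\ (z,\eta)\in\supp b .
\end{equation}

The arguments of \cite{BGTnote} and \cite{H} share a plan, which we borrow: freeze $d-1$ of the variables $\eta$, expand the square of the $L^2$ norm, and apply Schur's test. The difficulty lies in bounding the resulting kernel. Both papers use non-stationary phase for this. That requires a lower bound for the gradient of a phase containing both $\lambda$ and $\mu$, and matching upper bounds for its higher derivatives, all uniform in $\mu/\lambda$. In \cite{H} these bounds take up most of the proof: they involve a rotation, a shear of the frequency variables depending on $\mu/\lambda$, and two cases with their own error terms. The shortest earlier argument known to us is the outline in \cite{BGTnote}, which adapts to general phases. It attributes the kernel bound to integration by parts and leaves the phase bounds to the reader. The recent paper \cite{GZZ} also treats transverse pieces by H\"ormander's $L^2$ method.

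We replace this step by an identity. Transversality says that $\nabla_\xi\phi$ and one component of $\nabla_\eta\psi$ are local coordinates on space-time. In an averaged version of these coordinates the phase of the kernel is exactly linear, for all $\lambda$ and $\mu$ at once. The kernel is therefore the Fourier transform of a test function free of both parameters (Lemma \ref{kernel lemma}), and $\lambda^d\mu$ appears as the determinant of a diagonal matrix. Linearizing a phase difference by an averaged gradient is Kuranishi's device from the theory of pseudodifferential operators (see \cite[Section 2.1]{Ho71}). Our contribution is the observation that here it removes the two-parameter analysis altogether. Beyond calculus, the proof uses only the inverse function theorem and the decay of the Fourier transform of a test function.

\subsection{Bilinear Strichartz estimates}
Let $M$ be a closed Riemannian manifold with Laplace--Beltrami operator $\Delta$. We say that $u_0$ is \emph{localized at scale $N$} if $u_0=\mathbf 1_{[N,2N)}(\sqrt{-\Delta})u_0$. The principal application of Theorem \ref{main} in \cite{H} is the following analogue of Bourgain's estimate.

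\begin{theorem}[Hani]\label{Strichartz}
Let $d=\dim M\geq2$, and let $u_0,v_0$ be localized at scales $N_1\geq N_2\geq1$. Then for every $T>0$,
\begin{equation}\label{BLS}
\|e^{it\Delta}u_0\,e^{it\Delta}v_0\|_{L^2([-T,T]\times M)}
\lesssim_M (T+N_1^{-1})^{1/2}N_2^{(d-1)/2}\|u_0\|_{L^2(M)}\|v_0\|_{L^2(M)} .
\end{equation}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{proof section}. For completeness, Section \ref{Strichartz section} deduces Theorem \ref{Strichartz} along the lines of \cite{H}. Section \ref{remarks section} contains two complements. We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on the data allowed in the theorem being proved, and $X\sim Y$ if also $Y\lesssim X$.

\section{Proof of Theorem \ref{main}}\label{proof section}

As usual, we take the derivative bounds for the phases to hold within a fixed distance of the supports. (Bounds on the supports alone are enough; see Section \ref{supports}.)

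\subsection{Localization}
Fix a point $(z_0,\xi_0,\eta_0)$ in the support of $a(z,\xi)b(z,\eta)$. At this point, the projection of $\nu_1$ onto $\nu_2^\perp$, the range of $B$, has length at least $\sqrt\delta$ by \eqref{transversality}. Hence $|B^T\nu_1|\geq\sigma\sqrt\delta$, and after permuting the coordinates of $\eta$ we have $|\langle\nu_1,Be_1\rangle|\geq\sigma\sqrt{\delta/d}$. Write $\eta=(p,\theta)\in\R\times\R^{d-1}$ and set
\[
P=(\nabla_\xi\phi,\ \partial_p\psi)\in\R^{d+1},\qquad J=D_zP(z_0,\xi_0,\eta_0).
\]
The rows of $J$ are the columns of $A$ together with $Be_1$, so
\[
|\det J|=\sqrt{\det A^TA}\;|\langle\nu_1,Be_1\rangle|\geq\sigma^{d+1}\sqrt{\delta/d}.
\]
Since $D_zP$ and its derivatives are bounded, there are $\gamma,r\sim1$ such that
\begin{equation}\label{close}
|Jv|\geq2\gamma|v|\quad(v\in\R^{d+1}),\qquad \|D_zP-J\|\leq\gamma\quad\text{on }Q,
\end{equation}
whenever $Q$ is an open cube of side at most $r$ containing $(z_0,\xi_0,\eta_0)$. By a partition of unity with $O(1)$ terms, we may replace the amplitude $ab$ of $T_\lambda f\,\tilde T_\mu g$ by a function $c\in C_0^\infty(Q)$ with bounded derivatives, for one such cube.

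Put $w=(\xi,p)\in\R^{d+1}$, and write $Q=Z\times W\times E$ in the variables $(z,w,\theta)$. (If $d=1$, omit $\theta$.) For fixed $\theta\in E$, define
\[
S_\theta F(z)=\int_We^{i\Phi(z,w)}c(z,w,\theta)F(w)\,dw,\qquad
\Phi(z,w)=\lambda\phi(z,\xi)+\mu\psi(z,p,\theta).
\]
The localized product is $\int_ES_\theta F_\theta\,d\theta$ with $F_\theta(w)=f(\xi)g(p,\theta)$, and Cauchy--Schwarz gives $\int_E\|F_\theta\|_2\,d\theta\lesssim\|f\|_2\|g\|_2$. By Minkowski's inequality it suffices to prove
\begin{equation}\label{S bound}
\|S_\theta F\|_2^2\lesssim\lambda^{-d}\mu^{-1}\|F\|_2^2
\end{equation}
uniformly in $\theta$, which we now drop from the notation.

\subsection{The kernel}
Expanding the square, we have
\[
\|SF\|_2^2=\iint_{W\times W}K(w,w')F(w)\overline{F(w')}\,dw\,dw',
\]
where
\[
K(w,w')=\int_Ze^{i(\Phi(z,w)-\Phi(z,w'))}c(z,w)\overline{c(z,w')}\,dz .
\]
Let $\Lambda$ be the $(d+1)\times(d+1)$ matrix $\operatorname{diag}(\lambda,\dots,\lambda,\mu)$.

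\begin{lemma}\label{kernel lemma}
For each $w,w'\in W$ there is a function $m\in C_0^\infty(\R^{d+1})$, with support of measure $O(1)$ and $\|m\|_{C^{d+2}}\lesssim1$, such that for all $\lambda$ and $\mu$,
\begin{equation}\label{identity}
K(w,w')=\int_{\R^{d+1}}e^{i\Lambda(w-w')\cdot y}\,m(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla_w\Phi=\Lambda P$, the fundamental theorem of calculus gives
\[
\Phi(z,w)-\Phi(z,w')=\Lambda(w-w')\cdot Y(z),\qquad
Y(z):=\int_0^1P\big(z,w'+s(w-w')\big)\,ds .
\]
The map $Y$ does not involve $\lambda$ or $\mu$. Averaging \eqref{close} gives $\|DY-J\|\leq\gamma$ on the convex set $Z$, and hence $|Y(z)-Y(z')|\geq\gamma|z-z'|$ there. Thus $Y$ is a diffeomorphism of $Z$ onto its image, with $\|(DY)^{-1}\|\leq\gamma^{-1}$. The substitution $y=Y(z)$ yields \eqref{identity} with
\[
m(Y(z))=\frac{c(z,w)\overline{c(z,w')}}{|\det DY(z)|},\qquad m=0\ \text{ outside }Y(Z).
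\]
The bounds on $m$ follow from the chain rule, because $(DY)^{-1}$ and the derivatives of $Y$ and $c$ are bounded.
\end{proof}

By the decay of the Fourier transform of $m$, we have $|K(w,w')|\lesssim(1+|\Lambda(w-w')|)^{-d-2}$. Using $2|F(w)F(w')|\leq|F(w)|^2+|F(w')|^2$, we conclude that
\[
\|SF\|_2^2\lesssim\|F\|_2^2\int_{\R^{d+1}}\frac{dv}{(1+|\Lambda v|)^{d+2}}
=\frac{C_d}{\det\Lambda}\|F\|_2^2=\frac{C_d}{\lambda^d\mu}\|F\|_2^2 .
\]
This is \eqref{S bound}, and Theorem \ref{main} is proved.\qed

\begin{remark}
Sharpness of \eqref{bilinear} is shown in \cite{H} for the paraboloid. When $1\leq\mu\leq\lambda$, the usual focusing example shows it for any fixed pair of operators with $a(z_0,\xi_0)b(z_0,\eta_0)\neq0$ at some point. For a small fixed $\epsilon>0$, take
\[
f(\xi)=e^{-i\lambda\phi(z_0,\xi)}\mathbf 1_{|\xi-\xi_0|\leq\epsilon\mu/\lambda},\qquad
g(\eta)=e^{-i\mu\psi(z_0,\eta)}\mathbf 1_{|\eta-\eta_0|\leq\epsilon}.
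\]
If $|z-z_0|\leq\epsilon/\mu$, the argument of each integrand in \eqref{operators} varies by $O(\epsilon)$, so $|T_\lambda f\,\tilde T_\mu g|$ is at least a constant times $(\mu/\lambda)^d$. The ratio of $\|T_\lambda f\,\tilde T_\mu g\|_2$ to $\|f\|_2\|g\|_2$ is therefore at least a constant times $(\mu/\lambda)^{d/2}\mu^{-(d+1)/2}=\lambda^{-d/2}\mu^{-1/2}$.
\end{remark}

\section{Bilinear Strichartz Estimates}\label{Strichartz section}

We now prove Theorem \ref{Strichartz}. Normalize $\|u_0\|_2=\|v_0\|_2=1$, and write $u=e^{it\Delta}u_0$ and $v=e^{it\Delta}v_0$. The flow preserves both the $L^2$ norm and spectral localization. Covering $[-T,T]$ by $O(1+TN_1)$ intervals, we see that it is enough to show
\begin{equation}\label{short time}
\|uv\|_{L^2(I\times M)}\lesssim N_1^{-1/2}N_2^{(d-1)/2},\qquad I=[-\alpha/N_1,\alpha/N_1],
\end{equation}
for some $\alpha>0$ depending only on $M$.

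\subsection{The parametrix and the linear estimates}
We use the following linear results of Burq, G\'erard and Tzvetkov \cite[Section 2]{BGT}. There are $\alpha>0$ and a finite cover of $M$ by coordinate patches $V$ such that, for every $w_0$ localized at a scale $N\geq1$:
\begin{enumerate}
\item For $|s|\leq\alpha$ and $x\in V$,
\begin{equation}\label{parametrix}
e^{i(s/N)\Delta}w_0(x)=N^{d/2}\int_{\R^d}e^{iN\varphi(s,x,\xi)}a_N(s,x,\xi)f(\xi)\,d\xi+R(s,x),
\end{equation}
where $\|f\|_2+\|R\|_\infty\lesssim\|w_0\|_2$. The amplitudes $a_N$ form a bounded family in $C_0^\infty$ and are supported where $|\xi|\sim1$. The phase is smooth near their supports and solves
\begin{equation}\label{eikonal}
\partial_s\varphi+\langle G(x)\nabla_x\varphi,\nabla_x\varphi\rangle=0,\qquad\varphi(0,x,\xi)=x\cdot\xi,
\end{equation}
where $G$ is the inverse of the matrix of the metric.
\item If $d\geq2$ and $q=2d/(d-1)$, then $\|e^{it\Delta}w_0\|_{L^4([-\alpha/N,\alpha/N];L^q(M))}\lesssim\|w_0\|_2$.
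\item If $1\leq q\leq4$, then $\|w_0\|_{L^4(M)}\lesssim N^{d(1/q-1/4)}\|w_0\|_{L^q(M)}$.
\end{enumerate}
Set $\epsilon=N_2/N_1$. The two cases below are separated by a small constant $\epsilon_0$ depending only on $M$.

\subsection{The case $N_1\sim N_2$}
Suppose that $\epsilon\geq\epsilon_0$. By H\"older's inequality, (2) and (3),
\[
\|uv\|_{L^2(I\times M)}\leq\|u\|_{L^4(I\times M)}\|v\|_{L^4(I\times M)}\lesssim(N_1N_2)^{(d-2)/4}\sim N_1^{-1/2}N_2^{(d-1)/2}.
\]

\subsection{The case $N_1\gg N_2$}
Suppose that $\epsilon<\epsilon_0$. After the substitution $t=s/N_1$, the claim \eqref{short time} becomes
\begin{equation}\label{rescaled}
\|uv\|_{L^2_{s,x}([-\alpha,\alpha]\times V)}\lesssim N_2^{(d-1)/2}
\end{equation}
for each patch $V$. Apply \eqref{parametrix} to $u_0$ at time $s$ and to $v_0$ at time $\epsilon s$, and call the remainders $R_1$ and $R_2$. Then
\[
uv=(N_1N_2)^{d/2}\,T_{N_1}f\,\tilde T_{N_2}g+R_1v+uR_2-R_1R_2,
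\]
where $\|f\|_2,\|g\|_2\lesssim1$ and the phases are $\phi=\varphi(s,x,\xi)$ and $\psi=\varphi(\epsilon s,x,\eta)$. The last three terms are $O(1)$ in $L^2$, by conservation of mass.

Decrease $\alpha$ and cut both amplitudes off smoothly to $|s|\leq2\alpha$. By \eqref{eikonal} we may then assume that, on their supports, $\partial_x\partial_\xi\phi$ and $\partial_x\partial_\eta\psi$ are close to the identity and $|\nabla_x\phi|\sim|\nabla_x\psi|\sim1$. So \eqref{nondegeneracy} and the derivative bounds hold uniformly in $\epsilon$. Differentiating \eqref{eikonal} in $\xi$ shows that $\nu_1$ and $\nu_2$ are parallel to
\[
(1,\,2G\nabla_x\phi)\qquad\text{and}\qquad(1,\,2\epsilon G\nabla_x\psi).
\]
The first vector makes an angle $\gtrsim1$ with the time axis, and the second makes an angle $O(\epsilon)$. Hence \eqref{transversality} holds uniformly if $\epsilon_0$ is small. Theorem \ref{main} bounds the main term by a constant times $(N_1N_2)^{d/2}N_1^{-d/2}N_2^{-1/2}=N_2^{(d-1)/2}$, which proves \eqref{rescaled}. This case is also valid for $d=1$.\qed

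\section{Further Remarks}\label{remarks section}

\subsection{Bounds on the supports only}\label{supports}
The constant in Theorem \ref{main} does not depend on the neighbourhoods in which the phases are controlled. Indeed, Section \ref{proof section} bounds the contribution of an amplitude $c\in C_0^\infty(Q)$ by a constant times
\[
\|c\|_{C^{d+2}}\,\lambda^{-d/2}\mu^{-1/2}\|f\|_2\|g\|_2,
\]
and uses only the derivatives of the phases on $Q$, up to order $d+4$.

Let $\Omega\subset\R^{3d+1}$ be the interior of $\supp(ab)$, and take a Whitney partition of unity $\mathbf 1_\Omega=\sum_Q\chi_Q$ \cite[Chapter VI, \S1]{Stein}. The open cubes $Q\subset\Omega$ have bounded overlap and sides $\ell_Q\sim\operatorname{dist}(Q,\Omega^c)$, and $\chi_Q\in C_0^\infty(Q)$ satisfies $|\partial^\beta\chi_Q|\lesssim\ell_Q^{-|\beta|}$. After a bounded subdivision we have $\ell_Q\leq r$. All derivatives of $ab$ vanish on $\Omega^c$, so Taylor's formula gives
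\[
\|\chi_Q\,ab\|_{C^{d+2}}\lesssim\ell_Q^{3d+1}\|ab\|_{C^{4d+3}} .
\]
Since $\sum_Q\ell_Q^{3d+1}\lesssim|\Omega|\lesssim1$, the contributions sum to \eqref{bilinear}. Thus it is enough to bound $4d+3$ derivatives of the amplitudes, and $d+4$ derivatives of the phases on the supports themselves.

\subsection{Amplitudes and data that are not products}
The product structure was needed only in the phase, where it gave $\nabla_w\Phi=\Lambda P$. The same proof therefore shows that
\[
\Big\|\iint e^{i\lambda\phi(z,\xi)+i\mu\psi(z,\eta)}c(z,\xi,\eta)F(\xi,\eta)\,d\xi\,d\eta\Big\|_{L^2_z}
\lesssim|\lambda|^{-d/2}|\mu|^{-1/2}\|F\|_{L^2(\R^{2d})}
\]
for all nonzero real $\lambda,\mu$ and every $c\in C_0^\infty(\R^{3d+1})$ on whose support the inequalities in \eqref{nondegeneracy} and \eqref{transversality} hold.

\end{document}
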